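\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}

\title[Tensor products of generic representations]{Tensor products of generic representations of $p$-adic groups}
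\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible quotients, with multiplicities, of the tensor product of two generic representations of $\GL_n(F)$, $n\geq 3$, or of a quasi-split, adjoint, absolutely simple $p$-adic group not of type $A$. If the factors are tempered, and not dual to each other up to a twist, we show that the tensor product is projective modulo the center and depends only on its central character.
\end{abstract}

\maketitle

\section{Introduction}

Finding the irreducible quotients of a tensor product is one of the oldest branching problems. Let $G$ be a reductive group over a $p$-adic field $F$. Let $\pi_1$ and $\pi_2$ be irreducible smooth representations of $G$, and $\omega$ the product of their central characters. The problem is to compute
\[
m(\sigma)=\dim\Hom_G(\pi_1\otimes\pi_2,\sigma)
\]
for every irreducible $\sigma$ with central character $\omega$. For $\GL_2(F)$ this was done by Prasad \cite{Pr1}: the multiplicity is at most one, and for generic representations it is governed by a triple product root number. The corresponding Ext groups were studied by Cai and Fan \cite{CF}, and unitary tensor products for $\mathrm{SL}_2(F)$ by Asmuth and Repka \cite{AR}. In higher rank the diagonal in $G\times G\times G$ is not spherical. Rankin-Selberg theory deals with one family of $\sigma$, but as far as we know it was open even whether $m(\sigma)\neq 0$ for all supercuspidal $\pi_1,\pi_2,\sigma$ of $\GL_3(F)$. For finite simple groups of Lie type, Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved that the tensor square of the Steinberg representation contains every irreducible representation, apart from an exception for certain unitary groups.

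Throughout the paper $G$ is quasi-split, its center $Z$ is a split torus, and $G/Z$ is absolutely simple. In type $A$ we assume that $G=\GL_n(F)$ with $n\geq 3$. There is no condition on $p$. We call an irreducible representation \emph{small} if it is one-dimensional, or if $G=\GL_n(F)$ and it is a subquotient of a representation parabolically induced from a character of $\GL_{n-1}(F)\times\GL_1(F)$. All other irreducible representations are called \emph{big}.

\smallskip

Our first result, Theorem \ref{T:mult}, solves the problem for all generic $\pi_1$ and $\pi_2$. We prove that
\[
m(\sigma)=\infty \quad\text{for every big } \sigma,
\]
and we compute the finite multiplicities of small representations. The mechanism is visible for $\GL_3$, in the identity
\begin{equation}\label{E:gl3}
\begin{pmatrix}0&1&0\\1&0&1\\0&-1&0\end{pmatrix}=
\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}+
\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix}.
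\end{equation}
All three matrices are regular nilpotent. The first summand lies only in upper triangular parabolic subalgebras and the second only in lower triangular ones, so together they lie in no proper parabolic subalgebra. Large multiples of the summands define characters of small compact subgroups, which occur in $\pi_1$ and $\pi_2$. The products of the corresponding vectors have compactly supported matrix coefficients modulo $Z$, and they produce compactly induced direct summands of $\pi_1\otimes\pi_2$. These summands map onto any $\sigma$ whose wave front set contains the left side of \eqref{E:gl3}. Vectors of this kind go back to Howe \cite{Ho} and Rodier \cite{Ro}, and their use at stable points of a branching problem is due to Nelson and Venkatesh \cite{NV}. Identities like \eqref{E:gl3} are solutions of the additive Deligne-Simpson problem, treated for $\mathfrak{gl}_n$ over an algebraically closed field in \cite{CB}. We need solutions over $F$, in all types.

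\smallskip

The second result, Theorem \ref{T:proj}, concerns projectivity, a property of restrictions emphasized by Prasad \cite{Pr2}. For tempered $\pi_1$ and $\pi_2$, we show that only one-dimensional representations can obstruct the projectivity of $\pi_1\otimes\pi_2$ among representations with central character $\omega$. In particular, the tensor product of a square integrable and a tempered representation is always projective. Here is the argument when the building is a tree. To each vertex $x$ we attach a projection $e_x$ of $\pi_1\otimes\pi_2$ of finite rank. Choose an end of the tree, and let $x^+$ be the neighbor of $x$ in its direction. For $v$ in the image of $e_o$ one has, formally,
\[
v=\sum_x e_x(1-e_{x^+})v,
\]
and only vertices on one side of the horocycle through $o$ contribute. Hence the series converges against any character of the Borel subgroup that is small enough on that side, and it can be used to lift homomorphisms. In higher rank we choose the point at infinity according to the target $\sigma$. The series is a rearrangement of a formula of Meyer and Solleveld \cite{MS} and of Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV}. The technique of choosing, for each target, a side on which there is no obstruction appears in the work of Chan and Savin \cite{CS2}, in the form of left and right derivatives. Their Ext-vanishing theorem is also needed for our small multiplicities.

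\smallskip

Together the two results determine the tensor product itself (Theorem \ref{T:iso}). If $\pi_1$ and $\pi_2$ are generic and tempered, and $\pi_2$ is not a twist of $\pi_1^\vee$, then the isomorphism class of $\pi_1\otimes\pi_2$ depends only on $\omega$. For example, such a product of two supercuspidal representations of $\mathrm{PGL}_3(F)$ is isomorphic to a product of two unramified principal series. Prasad's theorem shows that this fails for $\GL_2(F)$. We also obtain the decomposition of the Hilbert space tensor product (Theorem \ref{T:unitary}).

\section{Transverse nilpotent elements}

In this section we find an identity like \eqref{E:gl3} in the wave front set of every big representation.

\subsection{Notation}
Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and a non-trivial additive character $\psi$. Let $B=TU$ and $TU^-$ be opposite Borel subgroups of $G$. Lie algebras are denoted by gothic letters, so $\fg=\fu^-\oplus\ft\oplus\fu$. We write $gX$ for the adjoint action, and fix an invariant non-degenerate symmetric form $\langle\ ,\ \rangle$ on $\fg$. Nilpotent orbits are finite in number and stable under multiplication by non-zero squares. Since $Z$ is split, $G$ maps onto the rational points of the adjoint group. Hence there is one regular nilpotent orbit $\cO_{\reg}$, and one notion of genericity.

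Let $\Alg_\omega(G)$ be the category of smooth representations on which $Z$ acts by $\omega$, and let $\Ext^i_\omega$ be its Ext groups. They vanish for $i$ larger than the rank of $G$. Irreducible supercuspidal objects are projective and injective. Each Bernstein component is the module category of an algebra which is finite over its noetherian center \cite{BD}. In particular, finitely generated representations are noetherian.

We call $Y\in\fg$ \emph{transverse} if $Y=Y^++Y^-$, where $Y^+\in\fu$ and $Y^-\in\fu^-$ are regular nilpotent. Equivalently, the $\ft$-component of $Y$ is zero, and its root components $Y_{\pm\alpha}$ are non-zero for all absolute simple roots $\alpha$.

\begin{proposition}\label{P:transverse}
Let $\cO\subset\fg$ be a non-zero nilpotent $G$-orbit. In types $A$ and $C$ (including $B_2$) assume that its elements have rank at least two in the standard representation. Then the closure of $\cO$ contains a transverse element.
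\end{proposition}

\subsection{Adding a simple root}
Assume here that $G$ is split. For a set $I$ of simple roots let $L_I\supset T$ be the corresponding Levi subgroup.

\begin{lemma}\label{L:add}
Let $\beta\notin I$ be a simple root adjacent to some $\alpha\in I$, and let $J=I\cup\{\beta\}$. Every transverse element $X$ of $\fl_I$ is $L_J$-conjugate to a transverse element of $\fl_J$.
\end{lemma}

\begin{proof}
Write $\fl_J=\fn^-\oplus\fl_I\oplus\fn$. Choose $H\in\ft$ killed by $I$, with $\beta(H)=1$. Then $\ft$ is the direct sum of $FH$, the span $\ft_I$ of the coroots of $I$, and the center of $\fl_J$. For $x\in\fn$ and $y\in\fn^-$ put
\[
b(x,y)=\langle[x,[y,X]],H\rangle=\langle[H,x],[y,X]\rangle,\quad
\lambda^+(x)=[x,X]_\beta,\quad \lambda^-(y)=[y,X]_{-\beta}.
\]
The block of $\ad X$ on $\fg_{-\beta}\oplus\fg_{-\beta-\alpha}$ has zero diagonal entries and non-zero off-diagonal entries. The same holds on $\fg_\beta\oplus\fg_{\beta+\alpha}$. Hence $\lambda^\pm\neq0$ and, since $\ad H$ is invertible on $\fn$, the form $b$ has rank at least two. Choose $x$ with $\lambda^+(x)\neq0$ such that $b(x,\cdot)$ is not a multiple of $\lambda^-$. Then choose $y$ with $b(x,y)=0$ and $\lambda^-(y)\neq0$.

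For $(s,x',y',l)\in F\times\fn\times\fn^-\times L_I$ let $Y=\exp(sx')\exp(sy')\,lX$. It is orthogonal to the center of $\fl_J$. As a polynomial in $s$, $\langle Y,H\rangle$ is divisible by $s^2$, and $Y_{\pm\beta}$ are divisible by $s$. Consider the analytic map
\[
\Phi(s,x',y',l)=\big(\langle Y,\cdot\rangle|_{\ft_I},\ s^{-2}\langle Y,H\rangle\big)\in\ft_I^*\times F .
\]
It vanishes at $(0,x,y,1)$. At $s=0$ its first component depends only on $l$, and is submersive at $l=1$ because $[X,h]\neq0$ for all non-zero $h\in\ft_I$. At $s=0$ and $l=1$ its second component is $b(x',y')$, which is submersive at $(x,y)$. By the implicit function theorem, $\Phi$ has zeros with $s\neq0$ arbitrarily close to $(0,x,y,1)$. At such a zero $Y$ has no $\ft$-component, $s^{-1}Y_{\pm\beta}$ are close to $\lambda^+(x)$ and $\lambda^-(y)$, and $Y_{\pm\gamma}$ is close to $X_{\pm\gamma}$ for $\gamma\in I$. Thus $Y$ is transverse.
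\end{proof}

Since the Dynkin diagram is connected, it follows that a transverse element of $\fl_I$, for non-empty $I$, is conjugate to a transverse element of $\fg$.

\subsection{Proof of Proposition \ref{P:transverse}}
We begin with types $A$ and $C$. For $c_1,c_2\in F^\times$ let $C=\left(\begin{smallmatrix}c_1&0\\0&c_2\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Conjugate $X_C=\left(\begin{smallmatrix}0&0\\C&0\end{smallmatrix}\right)\in\mathfrak{sp}_4$ by $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$, and interchange the last two basis vectors, so that the Borel subalgebra is triangular. The result is
\[
\begin{pmatrix}0&c_2&0&-c_2\\ c_1&0&-c_1&0\\ 0&c_2&0&-c_2\\ c_1&0&-c_1&0\end{pmatrix},
\]
which is transverse in $\mathfrak{sp}_4$ and in $\mathfrak{gl}_4$. For $\GL_3$ the proposition is \eqref{E:gl3}. For $\GL_n$ with $n\geq4$, the closure of $\cO$ contains the Jordan type $(2,2,1,\ldots,1)$, and we apply Lemma \ref{L:add}.

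In type $C$, let $X\in\cO$. The quadratic form $v\mapsto(Xv,v)$ on the symplectic space is non-degenerate on some isotropic plane. Indeed, over $\bar F$ this is an open and invariant condition on $X$. It holds for the Jordan type $(2,2,1,\ldots,1)$, which lies in the closure of the geometric orbit of $X$, and rational isotropic planes are Zariski dense. The plane defines a grading of $\fg$ in degrees $-2,\ldots,2$, for which this binary form is an extreme component of $X$. Using the cocharacter of the grading and scaling by squares, we see that this component lies in the closure of $\cO$. It is conjugate to some $X_C$, and Lemma \ref{L:add} applies again.

In the remaining types let $\theta$ be the highest root. Since $\cO$ spans $[\fg,\fg]$, some $X\in\cO$ has $X_\theta\neq0$. Using the sum of the positive coroots and scaling by squares, we see that $X_\theta$ is in the closure of $\cO$. Transversality is preserved by scaling, so it suffices to conjugate one non-zero element of the line $\fg_\theta$ to a transverse element.

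Consider $G_2$, with short simple root $\alpha$ and long simple root $\beta$, and grade $\fg$ by the coefficient of $\beta$. Then $\fg(0)\cong\mathfrak{gl}_2$, and $\fg(\pm1)$ are spaces of binary cubics in which $\pm\beta$ are extreme weights. Let $0\neq f\in\fg_{-\theta}$, $v\in\fg(1)$ and $Y=\exp(v)f$. The components of $Y$ in degrees $-1,0,1$ are $\mathrm{SL}_2$-covariants of $v$ of degrees $1,2,3$. They are not identically zero, as one sees by taking $v\in\fg_{\alpha+\beta}$. Up to scalars they are therefore $v$, its Hessian, and its cubic covariant. For $v=ax^3+3bx^2y+3cxy^2+dy^3$ the Hessian is
\[
(ac-b^2)x^2+(ad-bc)xy+(bd-c^2)y^2,
\]
and the extreme coefficients of the cubic covariant are, up to sign, $a^2d-3abc+2b^3$ and $ad^2-3bcd+2c^3$. For $(a,b,c,d)=(1,1,-1,-1)$ we get $-2x^2-2y^2$, and the coefficients $4$ and $-4$. Hence $Y$ is transverse.

Now let $\fg'$ be the fixed subalgebra of a group of pinned automorphisms of a simple Lie algebra of type $D_n$ or $E_6$. It has the same highest root space as the ambient algebra, and an element of $\fg'$ is transverse in one algebra if and only if it is so in the other. Thus the chain $G_2\subset B_3\subset D_4$ settles the split groups of types $B_3$ and $D_4$. Lemma \ref{L:add} then settles the split groups of types $B_n$, $F_4$, $D_n$ and $E_n$. Finally, a non-split quasi-split algebra of type $D_n$ or $E_6$ contains such a $\fg'$ which is split, of type $B_{n-1}$, $G_2$ or $F_4$. \qed

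\subsection{Wave front sets}
Put $\hat f(X)=\int f(Y)\psi(\langle X,Y\rangle)\,dY$. The local character expansion \cite{HC} of an irreducible representation $\pi$ reads
\begin{equation}\label{E:lce}
\operatorname{tr}\int f(Y)\,\pi(\exp Y)\,dY=\sum_{\cO}c_{\cO}(\pi)\,\mu_{\cO}(\hat f)
\end{equation}
for all locally constant $f$ supported close enough to $0$. Here $\mu_\cO$ is an invariant measure on the nilpotent orbit $\cO$. Let $\WF(\pi)$ be the closure of the union of the orbits with $c_\cO(\pi)\neq0$. If $\pi$ is generic then $c_{\cO_{\reg}}(\pi)\neq0$, by \cite{Ro}, \cite{MW} and, for $p=2$, \cite{Va}.

\begin{corollary}\label{C:Y}
There are transverse elements $Y_1,\ldots,Y_s$ such that $\WF(\sigma)$ contains one of them for every big $\sigma$.
\end{corollary}

\begin{proof}
We must show that $\WF(\sigma)$ contains an orbit as in Proposition \ref{P:transverse}. If $\WF(\sigma)=\{0\}$ then $\sigma$ is finite-dimensional, hence a character. In type $C$, restrict $\sigma$ to the symplectic group. The maximal orbits in the wave front set of a representation of that group are special \cite{Mo}, \cite{JLS}, and the orbits of rank one are not. For $\GL_n$, let $\sigma$ correspond to a multisegment in the Zelevinsky classification \cite{Ze}. By \cite[II.2]{MW}, $\WF(\sigma)$ is the closure of one orbit, whose $j$-th Jordan block has size equal to the sum of the degrees of the cuspidal representations underlying the segments with at least $j$ terms. This orbit has rank one only if the multisegment consists of two segments of characters, of lengths $n-1$ and $1$. Then $\sigma$ is small.
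\end{proof}

\section{Multiplicities}

Here we compute $m(\sigma)$. For $G=\GL_n(F)$ let $Q$ be the quotient of $C^\infty(\mathbb P^{n-1}(F))$ by the constants. By \cite{Ze}, an infinite-dimensional small representation is a twist of $Q$, a twist of $Q^\vee$, or an irreducible representation $(\chi\circ\det_{n-1})\times\chi'$.

\begin{theorem}\label{T:mult}
Let $\pi_1$ and $\pi_2$ be irreducible generic representations of $G$, and let $\sigma\in\Alg_\omega(G)$ be irreducible.
\begin{enumerate}
\item If $\sigma$ is big then $m(\sigma)=\infty$.
\item If $\sigma$ is a character $\chi$, then $m(\sigma)=1$ if $\pi_2\cong\chi\pi_1^\vee$, and $m(\sigma)=0$ otherwise.
\item If $G=\GL_n(F)$ and $\sigma$ is small and infinite-dimensional, then $m(\sigma)=1$, with one exception. If $\pi_2\cong\chi\pi_1^\vee$ and $\sigma$ is $\chi Q$ or $\chi Q^\vee$, then $m(\sigma)=k-1$, where $\pi_1=\delta_1\times\cdots\times\delta_k$ with all $\delta_i$ essentially square integrable.
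\end{enumerate}
\end{theorem}

Part (2) is Schur's lemma. We prove (1) by constructing compactly induced summands of $\pi_1\otimes\pi_2$, and (3) by restriction from $\GL_{n+1}(F)$.

\subsection{Stable pairs}
Let $\mathcal U\subset\fg\oplus\fg$ be the set of pairs which are stable for the adjoint group, in the sense of invariant theory, and have trivial stabilizer in it. Let $\gamma$ be the map from $\fg\oplus\fg$ to its affine quotient. The action on the stable locus is proper, and the fibers of $\gamma$ through stable points are single geometric orbits \cite{GIT}. Hence $\mathcal U$ is an open cone and a union of fibers of $\gamma$, and $G/Z$ acts on it freely and properly.

Every pair of regular nilpotent elements $(X_1,X_2)\in\fu\times\fu^-$ lies in $\mathcal U$. Indeed, a regular nilpotent element lies in only one Borel subalgebra. So a parabolic subalgebra containing $X_1$ and $X_2$ is all of $\fg$, which is the Hilbert-Mumford criterion for stability. The stabilizer in the adjoint group is contained in $U\cap U^-=1$.

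\subsection{Some idempotents}
The following applies to $G$ and also to $G\times G$. For a compact open $A\subset\fg$, let $E_A$ be the image under $\exp$ of the measure $f(Y)dY$, where $\hat f$ is the characteristic function of $A$. Let $\Lambda$ be a small lattice such that $\exp\Lambda$ is a group, and let $\Lambda^*$ be the dual lattice. If $A$ is a union of cosets of $\Lambda^*$, then $E_A$ is the normalized Haar measure on $\exp\Lambda$ multiplied by $\sum_{X\in A/\Lambda^*}\bar\psi_X$, where $\psi_X(\exp Y)=\psi(\langle X,Y\rangle)$.

Call $A$ \emph{abelian} if $\Lambda$ can be chosen so that all these $\psi_X$ are characters. Then $E_A$ is the projection onto the sum of their eigenspaces. The set $\Lambda^*$ is abelian. So is $t\Omega$, for a fixed compact open $\Omega$ and all large $t\in F$. To see this, let $\Omega$ be a union of cosets of $\Lambda_0^*$ and take $\Lambda=t^{-1}\Lambda_0$. The higher terms in the Campbell-Hausdorff series are then $O(t^{-2})$.

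For abelian $A$ and $A'$ we have
\begin{equation}\label{E:intertwine}
E_A\,g\,E_{A'}\neq0\ \Longrightarrow\ A\cap gA'\neq\emptyset.
\end{equation}
Indeed, for some $X\in A$ and $X'\in A'$ the characters $\psi_X$ and $\psi_{gX'}$ must agree on $\exp(\Lambda\cap g\Lambda')$. This says that $X-gX'\in\Lambda^*+g\Lambda'^*$.

We also need Howe's orbit method, in the form valid for all $p$; see \cite{Ho} and \cite[\S17]{HC}. Let $\Lambda$ be a sufficiently small multiple of a given lattice, $K=\exp\Lambda$ and $K'=\exp(\frac12\Lambda)$. There is a bijection $d\mapsto[d]$ from $K'$-orbits in $\fg/\Lambda^*$ to $K'$-conjugacy classes of irreducible representations of $K$ such that
\begin{equation}\label{E:howe}
\sum_{\tau\in[d]}\dim\tau\cdot\operatorname{tr}\tau=\sum_{X\in d}\psi_X .
\end{equation}
Thus, if $d$ is viewed as a subset of $\fg$, then $E_d$ is the projection onto the $K$-types in $[d]$. A representation of $G$ containing one member of $[d]$ contains all of them.

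\subsection{Compactly induced summands}

\begin{proposition}\label{P:summands}
There are finitely generated projective objects $V_{j,a}$ of $\Alg_\omega(G)$, where $j\geq j_0$ and $a$ runs over a finite set, with the following properties.
\begin{enumerate}
\item For every sequence $(a_j)$, the module $\bigoplus_j V_{j,a_j}$ is a direct summand of $\pi_1\otimes\pi_2$.
\item If $\sigma\in\Alg_\omega(G)$ is big, then for every large $j$ it is a quotient of some $V_{j,a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_i$ be as in Corollary \ref{C:Y}. Choose compact open sets $\Omega_1$ containing all $Y_i^+$, and $\Omega_2$ containing all $Y_i^-$, which consist of regular elements and satisfy $\Omega=\Omega_1\times\Omega_2\subset\mathcal U$. Choose $\Lambda=(\Lambda\cap\fz)\oplus(\Lambda\cap[\fg,\fg])$ so small that \eqref{E:howe} holds, $K'$ preserves $\Omega_1$ and $\Omega_2$, \eqref{E:lce} holds on $\Lambda$ for $\pi_1$ and $\pi_2$, and $\omega$ is trivial on $\exp(\Lambda\cap\fz)$. Since the action on $\mathcal U$ is free and proper, there is a finite partition of $\Omega$ into compact open sets $\Omega^a$, stable under the diagonal action of $K$, such that $g\Omega^a$ meets $\Omega^a$ only for $g\in ZK$.

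The maximum of $|f|^{1/\deg f}$, over a finite set of homogeneous generators $f$ of the invariants of $\fg\oplus\fg$, is bounded away from $0$ and $\infty$ on $\Omega$. So for a large square $t\in F$ the sets $\gamma(t^j\Omega)$ are disjoint, and they leave every compact set as $j\to\infty$. Take $j_0$ such that all $t^j\Omega^a$ with $j\geq j_0$ are abelian, and define
\[
W_{j,a}=E_{t^j\Omega^a}(\pi_1\otimes\pi_2),\qquad V_{j,a}=\ind_{ZK}^G W_{j,a}.
\]
Here $W_{j,a}$ is a finite-dimensional $ZK$-module, so $V_{j,a}$ is finitely generated and projective.

(1) Write $E_j=E_{t^j\Omega^{a_j}}$. By \eqref{E:intertwine}, the idempotents $gE_jg^{-1}$, for $j\geq j_0$ and $g\in G/ZK$, are mutually orthogonal. Any $v\in\pi_1\otimes\pi_2$ is fixed by $E_A$ for some abelian lattice $A$. If $gE_jg^{-1}v\neq0$ then $g\,t^j\Omega$ meets $A$. This bounds $j$. For fixed $j$ the intersection lies in the compact subset $A\cap\gamma^{-1}\gamma(t^j\Omega)$ of $\mathcal U$, so properness leaves finitely many cosets $gZK$. Thus the sum of all these idempotents is a well defined $G$-equivariant projection. Its image is $\bigoplus_{j,g}gW_{j,a_j}\cong\bigoplus_jV_{j,a_j}$.

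(2) Let $S=(\Omega_1\cap\cO_{\reg})+(\Omega_2\cap\cO_{\reg})$. For $(X_1,X_2)\in\mathcal U$ the common centralizer in $\fg$ is $\fz$, hence $[\fg,X_1]+[\fg,X_2]=[\fg,\fg]$. It follows that $S$ is open in $[\fg,\fg]$. It is $K'$-stable and contains all $Y_i$. Hence it meets an orbit $\cO$ which is maximal, for the closure order, among those with $c_\cO(\sigma)\neq0$. Choose a $K'$-stable compact open $\Omega_3\subset\fg$ with $\Omega_3\cap[\fg,\fg]\subset S$, which meets $\cO$ and no other orbit with non-zero coefficient.

Let $j$ be large. Then each $t^j\Omega_i$ is a union of cosets of $\Lambda^*$, and \eqref{E:lce} gives
\[
\dim E_{t^j\Omega_3}\sigma=c_\cO(\sigma)\,\mu_\cO(t^j\Omega_3)\neq0 .
\]
So $\sigma$ contains $[d_3]$ for some orbit $d_3\subset t^j\Omega_3$. Since $\exp(\Lambda\cap\fz)$ acts trivially on $\sigma$, \eqref{E:howe} shows that $d_3$ contains an element $X_3$ of $[\fg,\fg]$. Write $X_3=X_1+X_2$ with $X_i\in t^j\Omega_i\cap\cO_{\reg}$, and let $d_i\subset t^j\Omega_i$ be the orbit of $X_i+\Lambda^*$. For $i=1,2$,
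\[
\dim E_{d_i}\pi_i=c_{\cO_{\reg}}(\pi_i)\,\mu_{\cO_{\reg}}(d_i)\neq0 .
\]
The product of the functions \eqref{E:howe} for $d_1$ and $d_2$ has positive inner product with the one for $d_3$, because this inner product counts the pairs in $d_1\times d_2$ with sum in $d_3$. Therefore $\sigma$ shares a $K$-type with $E_{d_1}\pi_1\otimes E_{d_2}\pi_2\subset\bigoplus_aW_{j,a}$. Now apply Frobenius reciprocity.
\end{proof}

Given a big $\sigma$, choose the $a_j$ by (2) and apply (1). This proves Theorem \ref{T:mult} (1).

\subsection{Small representations}
Let $G=\GL_n(F)$, and let $\mathcal S(F^n)$ be the Schwartz space of row vectors. The theorem of Chan and Savin \cite{CS2} says that, for irreducible generic representations $\Pi$ of $\GL_{n+1}(F)$ and $\pi'$ of $G$, the space $\Ext^i_G(\Pi,\pi')$ is $\bC$ for $i=0$ and zero for $i>0$. We recall a known consequence (compare \cite{Ch}).

\begin{lemma}\label{L:FJ}
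If $\pi$ and $\pi'$ are irreducible and generic, then $\Ext^i_G(\pi\otimes\mathcal S(F^n),\pi')$ is $\bC$ for $i=0$ and zero for $i>0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a character of $F^\times$, no unramified twist of which is in the cuspidal support of $\pi$ or $\pi'$. Then $\Pi=\eta\times\pi$ is irreducible and generic. Realize it on $\mathbb P^n(F)=F^n\sqcup\mathbb P^{n-1}(F)$. The closed part gives a quotient of $\Pi|_G$ which is parabolically induced from a representation on which $\GL_1(F)$ acts by an unramified twist of $\eta$. It does not meet the Bernstein component of $\pi'$. The open part gives a submodule which is an unramified twist of $\pi\otimes\mathcal S(F^n)$, after a Fourier transform if necessary. The twist does not depend on $\pi$, and can be absorbed in it.
\end{proof}

For a character $\mu$ of $F^\times$, let $I(\mu)$ be the space of locally constant functions on $F^n\setminus\{0\}$ with $f(zv)=\mu(z)f(v)$. If $\mu\neq1$, it is the largest quotient of $\mathcal S(F^n)$ with central character $\mu$. Suppose that $\pi\otimes I(\mu)$ and $\pi'$ have the same central character $\omega'$. An extension of the former by the latter in $\Alg_{\omega'}(G)$ splits as soon as its pull-back to $\pi\otimes\mathcal S(F^n)$ does. Hence, for $\mu\neq1$,
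\begin{equation}\label{E:I}
\Hom_G(\pi\otimes I(\mu),\pi')\cong\bC,\qquad \Ext^1_{\omega'}(\pi\otimes I(\mu),\pi')=0 .
\end{equation}

We now prove Theorem \ref{T:mult} (3), using $m(\sigma)=\dim\Hom_G(\pi_1\otimes\sigma^\vee,\pi_2^\vee)$. If $\sigma=(\chi\circ\det_{n-1})\times\chi'$ is irreducible, then $\sigma^\vee$ is a twist of some $I(\mu)$ with $\mu\neq1$, so $m(\sigma)=1$. In the other cases we may assume that $\sigma=Q$, by twisting and by applying the outer automorphism, which sends every irreducible representation to its contragredient. There is an exact sequence
\[
0\to Q^\vee\to|\det|\otimes I(|\cdot|^{-n})\to\bC\to0 .
\]
Tensor it with $\pi_1$ and use \eqref{E:I}, with $\omega'$ the central character of $\pi_1$. We obtain
\[
m(Q)=1-\dim\Hom_G(\pi_1,\pi_2^\vee)+\dim\Ext^1_{\omega'}(\pi_1,\pi_2^\vee).
\]
Non-isomorphic generic representations have different cuspidal supports, so $m(Q)=1$ unless $\pi_2^\vee\cong\pi_1$.

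It remains to show that $\dim\Ext^1_{\omega'}(\pi_1,\pi_1)=k-1$. The representation $\pi_1$ is a standard module, induced from an essentially tempered representation $\tau$ of a Levi subgroup $L$. Being irreducible, it is also induced from $\tau$ through the opposite parabolic subgroup. In the Jacquet module of $\pi_1$ for that subgroup, the summand with the central exponent of $\tau$ is $\tau$ itself, by Langlands' lemma \cite[VII.4]{Re}. Thus $\Ext^1_G(\pi_1,\pi_1)\cong\Ext^1_L(\tau,\tau)$. When the $R$-group is trivial, as it is here, the dimension of this space is the rank of the center of the Levi subgroup carrying the discrete series \cite{OS}, which is $k$. The action of $\varpi-\omega'(\varpi)$ defines a linear form on $\Ext^1_G(\pi_1,\pi_1)$ with kernel $\Ext^1_{\omega'}(\pi_1,\pi_1)$. It is non-zero on $\pi_1\otimes\left(\begin{smallmatrix}1&\log|\det|\\0&1\end{smallmatrix}\right)$. This completes the proof of Theorem \ref{T:mult}.

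\section{Projectivity}

In this section $\pi_1$ and $\pi_2$ are irreducible and tempered, but not necessarily generic. Let $\omega_1$ be the central character of $\pi_1$, and put $M=\pi_1\otimes\pi_2$.

\begin{theorem}\label{T:proj}
The module $M$ is a countable direct sum of finitely generated modules. It is projective in $\Alg_\omega(G)$ if and only if
\[
\Ext^i_{\omega_1}(\pi_1,\chi\pi_2^\vee)=0
\]
for all $i>0$ and all characters $\chi$ of $G$ extending $\omega$.
\end{theorem}

The condition holds if $\pi_1$ is square integrable, since higher Ext groups from a square integrable to a tempered representation vanish when the central character is fixed \cite{Me}. It also holds if no $\chi\pi_2^\vee$ has the cuspidal support of $\pi_1$. The proof has three steps. We write the identity of $M$ as a one-sided sum over the building. We use it to prove Ext-vanishing against a family of induced representations. Finally, we show that every irreducible representation which is neither supercuspidal nor a character is a quotient of one of these.

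\subsection{Combinatorics of the building}
Let $\mathcal B$ be the reduced building of $G$. It is a simplicial complex, and we identify a simplex with its set of vertices. Fix an integer $r\geq0$. The Moy-Prasad group $G_{C,r+}$ of a simplex $C$ is generated, in any apartment containing $C$, by a fixed subgroup of the torus and by the affine root groups $U_{a+r}$ with $a>0$ on the interior of $C$; see \cite[\S3]{BKV}. If $D\subset C$ then $G_{D,r+}$ is a normal subgroup of $G_{C,r+}$. Let $e_C$ be the orthogonal projection of $M$ onto the vectors fixed by $G_{C,r+}\times G_{C,r+}$. Let $M_r$ be the sum of all $e_oM$, where $o$ runs over the vertices. It is a finitely generated $G$-module, and $M$ is the increasing union of the $M_r$.

Fix a vertex $o$. For a simplex $C\neq\{o\}$, let $\pr(C)\supset C$ be the simplex whose interior is first traversed by a geodesic from the interior of $C$ to $o$. Put $\pr(\{o\})=\{o\}$. If $E=\pr(C)$, then $o$ lies in the affine span of $E$ in an apartment, so
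\[
o=\sum_{y\in E}c_y\,y,\qquad \sum_{y\in E} c_y=1 .
\]
Writing the geodesics in barycentric coordinates, we see that the fiber $\pr^{-1}(E)$ consists of the faces of $E$ which contain every $y$ with $c_y\leq0$. There is such a $y$ unless $E=\{o\}$.

\begin{lemma}\label{L:cancel}
Let $v\in M$. There is $s\geq0$ such that $e_{C\cup y}v=e_Cv$ whenever $y\in\pr(C)\setminus C$ and $c_y>s$. If $v\in e_oM$ one can take $s=0$.
\end{lemma}

\begin{proof}
Let $v$ be fixed by $G_{o,r'+}\times G_{o,r'+}$ with $r'\geq r$. Let $\kappa$ be the least positive value of an affine root at a vertex, and put $s=(r'-r)/\kappa$. The group $G_{C\cup y,r+}$ is generated by its normal subgroup $G_{C,r+}$ and the groups $U_{a+r}$ with $a|_C=0$ and $a(y)>0$. Such an $a$ is non-negative on $\pr(C)$, so $a(o)\geq c_ya(y)>r'-r$. Thus $U_{a+r}\subset G_{o,r'+}$, and the lemma follows.
\end{proof}

For a finite convex subcomplex $\Sigma$ put $u_\Sigma=\sum_{C\subset\Sigma}(-1)^{\dim C}e_C$, as in \cite{MS} and \cite{BKV}. These subcomplexes exhaust $\mathcal B$.

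\begin{corollary}\label{C:summand}
If $o\in\Sigma$ and $v\in e_oM$ then $u_\Sigma v=v$. Moreover, $M_r$ is a direct summand of $M$.
\end{corollary}

\begin{proof}
If $o\in\Sigma$, then $\Sigma$ is a union of fibers of $\pr$. By Lemma \ref{L:cancel}, the fiber over $E\neq\{o\}$ contributes nothing to $u_\Sigma v$ if some $c_y$ exceeds $s$. For $s=0$ this is always the case, which proves the first claim. For general $v$, the remaining $E$ have bounded coordinates $c_y$, so they are finite in number. Hence $u_\Sigma v$ is independent of $\Sigma$ for large $\Sigma$, and the limit is an equivariant projection of $M$ onto $M_r$.
\end{proof}

This proves the first assertion of Theorem \ref{T:proj}. It also shows that $M$ is projective if all $M_r$ are.

\subsection{One-sided sums}
Let $P=LN$ be a proper parabolic subgroup, and let $\delta_P$ be the modulus of its adjoint action on $\fn$. A positive character $\xi$ of $P$ is \emph{dominant} if it is a product of non-negative powers of the $\delta_{P'}$, for maximal $P'\supset P$. Fix a dominant $\xi\neq1$. There is a function $b:\mathcal B\to\mathbb R$, affine on simplices and concave on geodesics, such that
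\[
b(px)=b(x)+\log\xi(p),\qquad p\in P .
\]
It is a negative multiple of the Busemann function of the $P$-fixed point at infinity in the direction of $\xi$. Let $\min C$ be the face of $C$ on which $b$ is least. For a simplex $D$ on which $b$ is constant, put
\[
p_D^\Sigma=\sum_{C\subset\Sigma,\ \min C=D}(-1)^{\dim C}e_C .
\]
Let $p_D$ be its value for large $\Sigma$. Then $u_\Sigma=\sum_Dp^\Sigma_D$, and the family $(p_D)$ is $P$-equivariant. Since $e_C=e_Ce_D$, we have $\|p_D^\Sigma v\|\ll\|e_Dv\|$, uniformly in $D$, $\Sigma$ and $v$.

\begin{lemma}\label{L:side}
Let $o\in\Sigma$ and $v\in e_oM$. If $b(D)<b(o)$ then $p_D^\Sigma v=0$.
\end{lemma}

\begin{proof}
Consider a fiber $\pr^{-1}(E)$ containing some $C$ with $\min C=D$. By concavity $\sum c_yb(y)\geq b(o)$, hence
\[
\sum_{y\in E}c_y\,(b(y)-b(D))>0 .
\]
A vertex with $c_y\leq0$ lies in $C$, so its term is not positive. Thus some $y\in E$ has $c_y>0$ and $b(y)>b(D)$. Adding or removing $y$ is an involution on the set of $C\in\pr^{-1}(E)$ with $\min C=D$. It changes the sign, and it preserves $e_Cv$ by Lemma \ref{L:cancel}.
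\end{proof}

In the rest of this section $\Ind$ denotes unnormalized induction.

\begin{proposition}\label{P:vanish}
Let $\rho$ be an irreducible unitary supercuspidal representation of $L$ on which $Z$ acts by $\omega$. Let $\xi\neq1$ be dominant, and $\tau_0=\rho\otimes\delta_P\xi^{-1}$. Then $\Ext^i_\omega(M_r,\Ind_P^G\tau_0)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
Let $\tau'\to\tau$ be a surjection of $L$-modules of finite length, with $Z$ acting by $\omega$, all of whose irreducible subquotients are isomorphic to $\tau_0$. We first show that every $P$-map $\phi:M_r\to\tau$ lifts to $\tau'$.

The external direct sum $\bigoplus_De_DM$, over all simplices, is a sum of $P$-modules compactly induced from open subgroups which are compact modulo $Z$. Hence $\phi$ lifts to a $P$-equivariant family of maps $\phi_D:e_DM\to\tau'$. Fix $w\in\tau'^\vee$, and let $n_D$ be the norm of the linear form $\langle\phi_D(\cdot),w\rangle$. We claim that, for $v\in e_oM$,
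\begin{equation}\label{E:converge}
\sum_{b(D)\geq b(o)}n_D\,\|e_Dv\|<\infty .
\end{equation}

We may assume that $P\supset B$. Let $K_0$ be the stabilizer in $G/Z$ of a special vertex $x_0$ in the apartment of $T$. Let $\ell(g)=1+d(x_0,gx_0)$, and let $\Xi$ be Harish-Chandra's function. There are finitely many $P$-orbits of simplices, so consider $D=pD_0$ with $D_0$ fixed. Smooth matrix coefficients of $\pi_1$ and $\pi_2$ are $O(\Xi)$ by \cite{CHH}, hence $\|e_Dv\|=\|e_{D_0}p^{-1}v\|\ll\Xi(p)^2$. The matrix coefficients of $\tau'\otimes\delta_P^{-1}\xi$ are compactly supported modulo the center of $L$ and grow polynomially along it. Hence $n_D\ll(\delta_P\xi^{-1})(p)\,\ell(p)^c$ for some $c$. On the range of summation $\xi(p)$ is bounded below, so $\xi(p)^{-1}\ll\xi(p)^{-\epsilon}$ for any $0<\epsilon<1$. Thus the sum is bounded by a multiple of
\[
\int_{P/Z}\Xi(p)^2\,\ell(p)^c\,(\delta_P\xi^{-\epsilon})(p)\,d_lp=\int_{G/Z}\Xi(g)^2\,\ell(g)^c\,\Phi_\lambda(g)\,dg .
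\]
Here we used the Iwasawa decomposition and averaged over $K_0$, and $\Phi_\lambda$ is the zonal spherical function with normalized parameter $\lambda=\delta_P\xi^{-\epsilon}\delta_B^{-1/2}$. The longest Weyl element of $L$ takes $\lambda$ to $\lambda'=\delta_B^{1/2}\xi^{-\epsilon}$, which is dominant for small $\epsilon$. For $a\in T$ with $|\alpha(a)|\geq1$ for all positive roots $\alpha$, we have the standard estimates (see \cite{Ma}, \cite{Wa})
\[
\Phi_{\lambda'}(a)\leq\lambda'(a)\,\Xi(a),\qquad \Xi(a)\ll\delta_B(a)^{-1/2}\ell(a)^{c'},\qquad \mathrm{vol}(K_0aK_0)\ll\delta_B(a).
\]
So the integral is bounded by a multiple of $\sum_a\ell(a)^{c''}\xi(a)^{-\epsilon}$, where $a$ runs over representatives of the double cosets. The root system is irreducible and $\xi\neq1$ is dominant, so $\xi(a)$ grows exponentially with $\ell(a)$. This proves \eqref{E:converge}.

By Lemma \ref{L:side} and \eqref{E:converge}, the series
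\[
\phi'(v)=\sum_D\phi_D(p_Dv)
\]
converges absolutely against every $w\in\tau'^\vee$, for all $v\in M_r$. It defines a $P$-map from $M_r$ to the linear dual of $\tau'^\vee$. Its values are smooth, so they lie in $\tau'$. Now let $w\in\tau^\vee$, $v\in e_oM$ and $o\in\Sigma$. By Corollary \ref{C:summand},
\[
\sum_D\langle\phi_D(p_D^\Sigma v),w\rangle=\langle\phi(u_\Sigma v),w\rangle=\langle\phi(v),w\rangle .
\]
Let $\Sigma$ exhaust $\mathcal B$. By Lemma \ref{L:side}, \eqref{E:converge} and dominated convergence, the left side tends to $\langle\phi'(v),w\rangle$. Hence $\phi'$ lifts $\phi$.

Let $V$ be the part of the Jacquet module $(M_r)_N$ in the Bernstein component of $\tau_0$. It is a finitely generated module over the algebra $\mathcal H$ of this component of $\Alg_\omega(L)$. Let $\fm$ be the maximal ideal of the center which kills $\tau_0$. The lifting property says that $V/\fm^kV$ is projective over $\mathcal H/\fm^k\mathcal H$ for every $k$. Hence the $\fm$-adic completion of $V$ is projective, and $\Ext^i_{\mathcal H}(V,\tau_0)=0$ for $i>0$. The proposition follows by Frobenius reciprocity.
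\end{proof}

\subsection{Exponents}
We use the following theorem of Silberger \cite{Si1}, \cite{Si2}. Let $P$ be a maximal parabolic subgroup of a reductive $p$-adic group, let $\rho$ be an irreducible unitary supercuspidal representation of its Levi factor, and let $s>0$. If the normalized induction of $\rho\otimes\delta_P^{-s/2}$ is reducible, then $s$ is the only positive point of reducibility and is the end of a complementary series. In particular, the irreducible subquotients are unitarizable.

\begin{lemma}\label{L:exponent}
Let $\sigma$ be an irreducible representation of $G$ with unitary central character, which is neither supercuspidal nor one-dimensional. Then $\sigma\subset\Ind_P^G(\rho\otimes\xi)$ for a proper parabolic subgroup $P$, an irreducible unitary supercuspidal $\rho$, and a dominant $\xi\neq1$.
\end{lemma}

\begin{proof}
Embed $\sigma$ in the normalized induction of $\rho\otimes\lambda$ from $P=LN$, where $\rho$ is unitary supercuspidal and $\lambda$ is a positive character. Keeping $L$, $\rho$ and $\lambda$ fixed, choose such a $P$ with the least number of reduced roots $\alpha$ in $\fn$ satisfying $(\log\lambda,\alpha)<0$. We may assume that $P\supset B$. Put $\xi=\lambda\delta_P^{1/2}$.

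For a relative simple root $\alpha$ outside $L$, let $L_\alpha$ be the Levi subgroup generated by $L$ and $\pm\alpha$, and let $P_\alpha=P\cap L_\alpha$. After a twist by a character of $L_\alpha$, we have $\lambda=\delta_{P_\alpha}^{-s_\alpha/2}$ for a real number $s_\alpha$. The character $\xi$ is dominant if all $s_\alpha\leq1$, and it is trivial only if all $s_\alpha=1$.

Suppose that $s_\alpha\geq1$. Then the representation of $L_\alpha$ induced from $\rho\otimes\lambda$ is reducible. Otherwise we could replace $P_\alpha$ by its opposite, contrary to the choice of $P$. By Silberger's theorem, an irreducible submodule $\sigma_\alpha$ of $\Ind_{P_\alpha}^{L_\alpha}(\rho\otimes\delta_{P_\alpha}^{(1-s_\alpha)/2})$ is unitarizable. The inducing representation is a quotient of its unnormalized Jacquet module. Since the matrix coefficients of $\sigma_\alpha$ are bounded, Casselman's asymptotics \cite[\S4]{Ca} force $s_\alpha=1$. This shows that $\xi$ is dominant.

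We continue with $s_\alpha=1$. Let $H_\alpha$ be the normal subgroup of $L_\alpha$ generated by the unipotent radicals of $P_\alpha$ and its opposite. The same asymptotics give a matrix coefficient of $\sigma_\alpha$ which does not vanish at infinity on $H_\alpha$. By the Howe-Moore theorem \cite{HM} and irreducibility, $H_\alpha$ acts trivially on $\sigma_\alpha$. Hence $L\cap H_\alpha$ acts trivially on $\rho$. As $\rho$ is supercuspidal, $\alpha$ is not adjacent to any simple root of $L$.

If $\xi=1$, this applies to every $\alpha$. The diagram is connected, so $P=B$, and $\rho$ is a character of $T$ trivial on all $T\cap H_\alpha$. It extends to a character $\chi$ of $G$. Then $\sigma\subset\chi\otimes C^\infty(B\backslash G)$, whose only irreducible submodule is $\chi$. This case was excluded.
\end{proof}

\subsection{End of the proof}
Tensoring with $\pi_2$ is exact and preserves projectives, so
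\[
\Ext^i_\omega(M,\chi)\cong\Ext^i_{\omega_1}(\pi_1,\chi\pi_2^\vee).
\]
Thus the condition in Theorem \ref{T:proj} is necessary. Assume that it holds, and suppose that $\Ext^d_\omega(M_r,\sigma)\neq0$ for an irreducible $\sigma$ and some $d>0$. Take $d$ maximal. Then $\sigma$ is not supercuspidal, and it is not a character because $M_r$ is a summand of $M$. By Lemma \ref{L:exponent} applied to $\sigma^\vee$, it is a quotient of a representation $\Ind_P^G\tau_0$ as in Proposition \ref{P:vanish}. By the maximality of $d$, the map
\[
\Ext^d_\omega(M_r,\Ind_P^G\tau_0)\to\Ext^d_\omega(M_r,\sigma)
\]
is surjective. This contradicts Proposition \ref{P:vanish}. A finitely generated module with no higher extensions by irreducible modules is projective \cite[Appendix]{CS1}. So every $M_r$ is projective, and Theorem \ref{T:proj} is proved.

\section{The structure of the tensor product}

We now combine the last two sections.

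\begin{theorem}\label{T:iso}
Let $\pi_1,\pi_2,\pi_1',\pi_2'$ be irreducible generic tempered representations of $G$. Assume that $\pi_2$ is not a twist of $\pi_1^\vee$, and $\pi_2'$ is not a twist of $\pi_1'^\vee$. If $M=\pi_1\otimes\pi_2$ and $M'=\pi_1'\otimes\pi_2'$ have the same central character $\omega$, then they are projective in $\Alg_\omega(G)$ and isomorphic.
\end{theorem}

A generic representation is determined by its cuspidal support. So by Theorem \ref{T:proj}, $M$ and $M'$ are countable direct sums of finitely generated projective modules, each lying in one Bernstein component. We fix such decompositions. Neither $M$ nor $M'$ has a one-dimensional quotient.

\subsection{Negligible modules}
Call an object of $\Alg_\omega(G)$ \emph{negligible} if it is a countable direct sum of finitely generated projective objects without small quotients.

\begin{lemma}\label{L:absorb}
If $V$ is negligible then $M\oplus V\cong M$.
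\end{lemma}

\begin{proof}
Suppose first that $V$ is finitely generated. If $V'\subsetneq V$ is a submodule, then $V/V'$ has a big quotient. By Proposition \ref{P:summands} (2), for every large $j$ there is a map $V_{j,a}\to V$ whose image is not contained in $V'$. Since $V$ is noetherian, it is a quotient of a finite sum of modules $V_{j,a}$ with distinct and arbitrarily large $j$.

In general, apply this successively to the finitely generated summands of $V^{\oplus\mathbb N}$. It follows that $V^{\oplus\mathbb N}$ is a quotient of $\bigoplus_jV_{j,a_j}$ for a suitable sequence $(a_j)$. Being projective, it is a direct summand of $M$. The lemma follows from $V^{\oplus\mathbb N}\oplus V\cong V^{\oplus\mathbb N}$.
\end{proof}

If $G$ is not $\GL_n(F)$, then $M$ and $M'$ are negligible. Hence $M\cong M\oplus M'\cong M'$.

\subsection{General linear groups}
Let $G=\GL_n(F)$. For a character $\chi$ of $F^\times$ let $I_\chi=(\chi\circ\det_{n-1})\times\omega\chi^{1-n}$, and let $\sigma_\chi$ be its infinite-dimensional constituent. Since $n\geq3$, the multisegment of $\sigma_\chi$ determines $\chi$. Every infinite-dimensional small object of $\Alg_\omega(G)$ is one of the $\sigma_\chi$. If $V$ is projective with no one-dimensional quotient, there is a natural isomorphism $\Hom_G(V,I_\chi)\cong\Hom_G(V,\sigma_\chi)$.

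Fix a Bernstein component, with center $\mathcal Z$. The $\chi$ such that $I_\chi$ lies in it form a finite, possibly empty, union of copies of $\bC^\times$, with coordinate $z=\chi(\varpi)$. Let $R$ be its ring of functions, and let $\mathcal I$ be the universal family of the $I_\chi$ over $R$. The action of $\mathcal Z$ on $\mathcal I$ gives a homomorphism $\mathcal Z\to R$.

\begin{lemma}\label{L:unram}
The ring $R$ is finite over $\mathcal Z$, and $R/\fm R$ is reduced for every maximal ideal $\fm$ of $\mathcal Z$.
\end{lemma}

\begin{proof}
The coefficients of the polynomials $\prod_\eta(x-\eta(\varpi)^{\pm1})$, where $\eta$ runs over the cuspidal support, belong to $\mathcal Z$. For $I_\chi$, the numbers $\eta(\varpi)$ are $n-1$ distinct constant multiples of $z$, together with $\omega(\varpi)z^{1-n}$. Hence $z^{\pm1}$ are integral over $\mathcal Z$. Since $n-1\geq2$, at every point one of the multiples of $z$ is a simple root. So the derivative of the first polynomial with respect to $z$ never vanishes, which gives the second claim.
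\end{proof}

For a finitely generated projective $V$ put $\mathcal T(V)=\Hom_G(V,\mathcal I)$. This is a finitely generated projective $R$-module with fibers $\Hom_G(V,I_\chi)$, as one checks on the modules $\ind_{ZK}^G\omega$. In particular the dimension of the fibers is locally constant. By Theorem \ref{T:mult} (3), $\dim\Hom_G(M,I_\chi)=1$ for all $\chi$. Hence only finitely many summands of $M$ in our component have a small quotient. Let $V_0$ be their sum, and define $V_0'\subset M'$ in the same way. Then $\mathcal T(V_0)$ and $\mathcal T(V_0')$ have rank one, so they are free.

We claim that the $\mathcal Z$-linear map
\[
\Hom_G(V_0,V_0')\to\Hom_R(\mathcal T(V_0'),\mathcal T(V_0))\cong R
\]
is surjective. By Nakayama's lemma it suffices to check this modulo each $\fm$. By Lemma \ref{L:unram}, $R/\fm R$ is the ring of functions on a finite set $\{\chi_1,\ldots,\chi_k\}$. The $\sigma_{\chi_i}$ are pairwise non-isomorphic, so $V_0'$ maps onto $\bigoplus_i\sigma_{\chi_i}$. Every map from the projective module $V_0$ to this sum lifts to $V_0'$. This proves the claim.

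Let $f:V_0\to V_0'$ map to a generator of $R$. Then the cokernel of $f$ has only big irreducible quotients. By Theorem \ref{T:mult} (1), a big representation in our component is a quotient of infinitely many summands of $M$, hence of a negligible one. So, by the noetherian property, $f$ extends to a surjection $V_0\oplus V_1\to V_0'$ with $V_1$ finitely generated and negligible. Write
\[
V_0\oplus V_1\cong V_0'\oplus V_1' .
\]
Comparing the dimensions of the spaces of maps to small representations, we see that $V_1'$ is negligible too. Now sum over all Bernstein components, and add the remaining summands of $M$ and $M'$, which are negligible, to both sides. We get $M\oplus V\cong M'\oplus V'$ with $V$ and $V'$ negligible. Lemma \ref{L:absorb} completes the proof of Theorem \ref{T:iso}.

\subsection{Unitary tensor products}

\begin{theorem}\label{T:unitary}
The Hilbert space tensor product of any two irreducible generic tempered representations of $G$ is a direct sum of countably infinitely many copies of $L^2(Z\backslash G,\omega)$.
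\end{theorem}

\begin{proof}
The matrix coefficients of $\pi_1\otimes\pi_2$ are $O(\Xi^2)$, hence square integrable modulo $Z$. So its completion embeds in a multiple of $L^2(Z\backslash G,\omega)$. We must show that the multiplicity is infinite almost everywhere for the Plancherel measure. The idempotents in the proof of Proposition \ref{P:summands} are self-adjoint. Hence, for each $a$, the completion contains the orthogonal sum over $j$ of the representations unitarily induced from $W_{j,a}$. The multiplicity of $\sigma$ in this sum is $\sum_j\dim\Hom_{ZK}(W_{j,a},\sigma)$. Every tempered $\sigma$ is big, so by Proposition \ref{P:summands} (2) this is infinite for at least one of the finitely many $a$.
\end{proof}

\end{document}
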